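\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\DA}{D_{\mathbf{A}}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\core}{C_0^\infty(\R^2,\C^2)}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
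\DeclareMathOperator{\im}{Im}

\title[Closing of spectral gaps for Pauli operators]{On the closing of spectral gaps for two-dimensional Pauli operators with repulsive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional Pauli operator with a magnetic field $B$ and a scalar potential $V$ that is unbounded from below. We prove that its spectrum is the whole real line if $V$ is subquadratic and dominates $B$ on a sequence of large discs on which both vary regularly. For $B=b_0|x|^s$ and $V=-|v_0||x|^q$ we obtain dense pure point spectrum whenever $s<q<s+2$. For constant fields this range is sharp, which settles a question of Mehringer. We also relax his condition for discrete spectrum.
\end{abstract}

\maketitle

\section{Introduction}

A non-relativistic electron in the plane, exposed to a perpendicular magnetic field $B$ and an electric potential $V$, is described by the Pauli operator
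\[
H=\big[\boldsymbol\sigma\cdot(-\ri\nabla-\bA)\big]^2+V=(-\ri\nabla-\bA)^2-\sigma_3B+V
\quad\text{on } L^2(\R^2,\C^2).
\]
Here $B=\partial_1A_2-\partial_2A_1$, $\boldsymbol\sigma=(\sigma_1,\sigma_2)$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. If $V$ is unbounded from below, two effects compete. The field produces gaps between Landau levels, while the potential drags one level after another through any given energy.

This competition was analysed by Mehringer \cite{M}, following work with Stockmeyer on the massless Dirac operator \cite{MS}. (See also \cite{IT} on discrete spectrum for potentials proportional to $B$, and \cite{MiS} on dense point spectrum for decaying fields.) It is shown in \cite{M} that the spectrum is discrete if $|V|$ stays below $2|B|$, and that it equals $\R$ if $|V/B|\to\infty$ along a path. Both statements need conditions on derivatives, and for the second one these are severe. For $B=b_0|x|^s$ and $V=v_0|x|^q$ with $v_0<0<b_0$, they yield $\sigma(H)=\R$ only if
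\[
s<q<\tfrac23(s+1),\qquad\text{or}\qquad s=0\ \text{ and }\ 0<q<1 .
\]
Whether a constant field gives $\sigma(H)=\R$ for all $0<q\le2$ is left open in \cite{M}, and we know of no later progress. We prove the following.
\begin{itemize}
\item If $V\to-\infty$ and a slowly varying function separates $|V|$ from $2|B|$, the spectrum is discrete. No derivative of $V$ is needed.
\item If the negative part of $V$ is subquadratic, then $\sigma(H)=\R$ as soon as $V$ dominates $B$ on a sequence of large discs. Only first derivatives enter, and only on these discs. In a constant field, for instance, every potential with bounded gradient that is unbounded from below closes all gaps.
\item If second derivatives are controlled as well, it suffices that $V/(1+|B|)$ be subquadratic. This gives the range $s<q<s+2$. For $s=0$ and $q=2$, gaps survive for a dense set of small couplings.
\end{itemize}
The last two items, Theorems \ref{thm2} and \ref{thm3} below, are our main results.

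The proofs in \cite{M} construct Weyl sequences, which forces $V$ to be almost constant or almost linear across a cyclotron orbit. We assume instead that there is a gap and attach an integer, a local Hall conductance, to every large disc. This integer does not change when the disc is moved. On the other hand, we show that its modulus is at least of order $|V/B|$, which is a contradiction.

Several ingredients are taken from elsewhere. That a change of index closes a gap is the principle behind topological edge spectrum; see \cite{LT,DZ}. Our integer is a version of the Bott index of Hastings and Loring \cite{HL}, who also expand it to third order. Its relation to the particle density is in the spirit of St\v{r}eda's formula \cite{St,CMM}. We also use the guiding centre of classical mechanics \cite{No}, the $f$-sum rule as in \cite{SWM,OF}, and a Morawetz multiplier as in \cite{PV}. The new step is to evaluate the index when the gap is arbitrarily small compared with the variation of $V$ across an orbit, so that no comparison with a Landau Hamiltonian is available.

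\smallskip
{\it Plan of the paper:} Section \ref{basic} fixes notation and collects some identities. The results are stated and discussed in Section \ref{results}. Theorem \ref{thm1} is proved in Section \ref{pf1}. Section \ref{index} introduces the index, and Section \ref{pf2} contains the proofs of Theorems \ref{thm2} and \ref{thm3}. The local spectral estimates used there, and the proof of Corollary \ref{cor1}, are given in the appendices.

\section{Basic identities for the Pauli operator}\label{basic}

Throughout, $\bA\in C^1(\R^2,\R^2)$ and $V\in C(\R^2,\R)$, and $H$ is any self-adjoint extension of the above expression from $\core$. There is exactly one if $\bA\in C^2$, $V\in C^1$ and $V\ge-c(1+|x|^2)$ \cite[Proposition 1]{M}, but we do not assume this. By elliptic regularity $\dom H\subset W^{2,2}_{\rm loc}$, and compactly supported $W^{2,2}$ functions belong to $\dom H$.

We write $D(y,r)$ for the open disc with centre $y$ and radius $r$, and $V_-=\max(-V,0)$. Scalar products are linear in the second argument. The symbols $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace norm and the Hilbert--Schmidt norm, and $\|u\|_D$ is the $L^2$ norm over $D$. We set
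\[
\Pi=-\ri\nabla-\bA,\qquad \DA=\boldsymbol\sigma\cdot\Pi,\qquad d=\Pi_1+\ri\Pi_2,\qquad U=V-\sigma_3B .
\]
Then $[\Pi_1,\Pi_2]=\ri B$ and
\begin{equation}\label{susy}
H=\Pi^2+U=\DA^2+V,\qquad \DA^2=\begin{pmatrix}d^*d&0\\0&dd^*\end{pmatrix},\qquad dd^*=d^*d+2B .
\end{equation}
For real $\chi\in C_0^\infty$ and $u\in W^{2,2}_{\rm loc}$ we have the localization formula
\begin{equation}\label{ims}
\re\sps{\chi^2u}{Hu}=\|\DA\chi u\|^2+\sps{\chi u}{V\chi u}-\big\||\nabla\chi|u\big\|^2 .
\end{equation}

For a real vector field $Y$ let $Y^\perp=(-Y_2,Y_1)$ and
\[
S_Y=\tfrac12(Y\cdot\Pi+\Pi\cdot Y)=Y\cdot\Pi-\tfrac{\ri}{2}\dv Y .
\]
Let $f$ and $Y$ be real, smooth and compactly supported. From $[\Pi_1,\Pi_2]=\ri B$ one gets
\begin{equation}\label{comm0}
\ri[S_Y,f]=Y\cdot\nabla f,\qquad \ri[\Pi_k,S_Y]=S_{\partial_kY}+BY^\perp_k .
\end{equation}
We abbreviate $\dot T=\ri[H,T]$. If $B$ and $V$ are $C^1$ near the support of $Y$, it follows that
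\begin{equation}\label{comm}
\begin{split}
\dot f&=2S_{\nabla f},\\
\dot S_Y&=\sum_{j,k}\Pi_j(\partial_jY_k+\partial_kY_j)\Pi_k-\tfrac12\Delta\dv Y+2S_{BY^\perp}-Y\cdot\nabla U .
\end{split}
\end{equation}
These identities are meant as forms: for $T=f+S_Y$,
\begin{equation}\label{form}
\sps{v}{\dot Tu}=\ri\sps{Hv}{Tu}-\ri\sps{Tv}{Hu},\qquad u,v\in W^{2,2}_{\rm loc}.
\end{equation}
For smooth $\bA,V,u,v$ this is a direct computation. The general case follows by mollifying these four functions.

\section{Main results}\label{results}

We begin with the regime in which the field dominates.

\begin{theorem}\label{thm1}
Let $H$ be essentially self-adjoint on $\core$, and let $V(x)\to-\infty$ as $|x|\to\infty$. Suppose that outside a compact set there is a $C^1$ function $W\ge|V|$ with
\begin{equation}\label{h1}
\limsup_{|x|\to\infty}\frac{W}{2|B|}<1,\qquad \lim_{|x|\to\infty}\frac{|\nabla W|^2}{W^2|B|}=0 .
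\end{equation}
Then $\ess(H)=\emptyset$.
\end{theorem}

The choice $W=|V|$ gives \cite[Theorem 1]{M}, with the condition $|\nabla V/V|\to0$ relaxed to $|\nabla V/V|=o(|B|^{1/2})$. If $|\nabla B|=o(|B|^{3/2})$, one may take a multiple of $|B|$ for $W$, and then no condition on $\nabla V$ remains.

For the regime in which the potential dominates we need two notions.

\begin{definition}\label{def}
A path of discs is a family $D(t)=D(\gamma(t),L(t))$, $t\ge0$, where $\gamma$ and $L>0$ are continuous. The pair $(B,V)$ is regular of order $m\in\{1,2\}$ on a family of discs if there is a constant $C$ such that, on every disc $D(y,L)$ of the family, $B$ and $V$ are of class $C^m$ and
\[
|\nabla^jV|\le C\,\frac{|V(y)|}{L^{j}},\qquad |\nabla^jB|\le C\,\frac{1+|B(y)|}{L^{j}},\qquad 1\le j\le m .
\]
\end{definition}

Power-like functions, radial or not, typically satisfy these bounds with $L=|y|/2$.

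\begin{theorem}\label{thm2}
Suppose that there is a path of discs with
\begin{equation}\label{h2a}
\frac{1+\sup_{D(t)}V_-}{L(t)^2}\longrightarrow0\quad\text{as }t\to\infty .
\end{equation}
Suppose further that, for some sequence $t_k\to\infty$, the pair $(B,V)$ is regular of order $1$ on the discs $D(t_k)$ and
\begin{equation}\label{h2b}
\frac{V(\gamma(t_k))}{1+|B(\gamma(t_k))|}\longrightarrow-\infty\quad\text{as }k\to\infty .
\end{equation}
Then $\ess(H)=\R$.
\end{theorem}

Outside the discs $D(t_k)$ the field is arbitrary, and no lower bound on $|B|$ is imposed anywhere. Two consequences can be stated without paths.

\begin{corollary}\label{cor1}
We have $\ess(H)=\R$ in each of the following cases.
\begin{itemize}
\item[a)] $V_-(x)=o(|x|^2)$, and there are $c>0$ and points $y_k$ such that $(B,V)$ is regular of order $1$ on the discs $D(y_k,c|y_k|)$ and $V(y_k)/(1+|B(y_k)|)\to-\infty$.
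\item[b)] $B$ is constant, $V\in C^1$, $\inf V=-\infty$, and
\[
\sup_{|x-y|\le r}|\nabla V(x)-\nabla V(y)|=o(r)\quad\text{as }r\to\infty .
\]
This condition holds if $\nabla V$ is bounded, and also if $V\in C^2$ and $\nabla^2V\to0$ at infinity.
\end{itemize}
\end{corollary}

For growing fields, one more derivative permits much faster growth of $V$.

\begin{theorem}\label{thm3}
Suppose that $(B,V)$ is regular of order $2$ on a path of discs, and that $n(t)=-V(\gamma(t))/(1+|B(\gamma(t))|)$ satisfies
\begin{equation}\label{h3}
n(t)\longrightarrow\infty,\qquad \frac{n(t)}{L(t)^2}\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
Then $\ess(H)=\R$.
\end{theorem}

\begin{remark}
We compare with \cite{M}, whose parameters $\epsilon,\nu$ and path $\gamma$ we use in this remark. Put $\lambda=|V(\gamma(t))|^{1/2}$.

Theorem 4 of \cite{M} concerns constant fields and requires, among other things, $|\nabla^2V|\,|V|^{1+\epsilon}\to0$. It is contained in Theorem \ref{thm2}. Indeed, with $L=\lambda^{1+\epsilon/2}$ its hypotheses give $|\nabla V(\gamma)|\le C\lambda$ and $|\nabla^2V|=o(L^{-2})$ on $D(\gamma,2L)$, hence \eqref{h2a}. Regular discs are obtained by moving the centre, at a sequence of times, a distance $L$ in the direction of $-\nabla V(\gamma)$ and back.

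Theorem 3 of \cite{M} requires $|\nabla B/B|+|\nabla V/V|=o\big((\lambda^3/|B|)^{-1-\epsilon}\big)$ within a distance $|\gamma|^\nu/2$ of the path, whereas Theorem \ref{thm2} needs only $o(\lambda^{-1})$. Taking $L=\min(|\gamma|^\nu/2,\lambda^3/|B|)$, we recover that result whenever $\lambda=o(|\gamma|^\nu)$, which is automatic for bounded $B$. For unbounded $B$ it also admits narrower neighbourhoods of the path, and we do not claim to cover those.
\end{remark}

\begin{remark}
Theorems \ref{thm2} and \ref{thm3} also hold for the magnetic Schr\"odinger operator $\Pi^2+V$. In the proofs one replaces $U$ by $V$ and $\DA$ by $\Pi$.
\end{remark}

We now return to $B=b_0r^s$ and $V=v_0r^q$, where $r=|x|$, in the gauge $\bA=b_0r^sx^\perp/(s+2)$. On functions of orbital angular momentum $j$, the quadratic form of $H$ is bounded below by $\|\partial_ru\|^2+\sps{u}{w_ju}$, where
\[
w_j=\Big(\frac jr-\frac{b_0r^{s+1}}{s+2}\Big)^2-b_0r^s+v_0r^q .
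\]
If $q<2s+2$, then $w_j$ is bounded below and tends to $+\infty$ as $r\to\infty$. By \eqref{ims} with radial cutoffs, the equation $(H+c)u=0$ then has no nonzero $L^2$ solution in this sector for large $c$. So $H$ is essentially self-adjoint in each sector, and by Rellich's theorem it has compact resolvent there. Hence $H$ is essentially self-adjoint and has a basis of eigenfunctions.

\begin{corollary}\label{cor2}
Let $B=b_0r^s$ and $V=v_0r^q$ with $v_0<0<b_0$ and $s\ge0$.
\begin{itemize}
\item[a)] If $s<q<s+2$, then $\sigma(H)=\R$ and the spectrum is dense pure point.
\item[b)] If $s=0$ and $q=2$, then $\sigma(H)=\R$ unless $(1+4v_0/b_0^2)^{1/2}$ is a positive rational number. In that case $\sigma(H)=\ess(H)=c\,\Z$ for some $c>0$.
\end{itemize}
\end{corollary}

\begin{proof}
For a), apply Theorem \ref{thm3} with $\gamma(t)=(2+2t,0)$ and $L(t)=1+t$.

Part b) is the explicitly solvable model of Fock \cite{Fo}. With $\omega^2=b_0^2+4v_0$ we have $H=-\Delta+\frac14\omega^2r^2+\ri b_0\partial_\varphi-\sigma_3b_0$. If $\omega^2>0$, there is a basis of eigenfunctions with eigenvalues
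\[
(b_0+\omega)l-(b_0-\omega)k+\omega\mp b_0,\qquad k,l\in\N_0,
\]
where $0<\omega<b_0$. These are the numbers $(b_0+\omega)l-(b_0-\omega)k$ with $(k,l)\ne(0,0)$. They are dense if $\omega/b_0$ is irrational. Otherwise they fill a lattice $c\,\Z$, each value occurring infinitely often. If $\omega=0$, the sector $j$ contributes $[-b_0(j+1),\infty)$. If $\omega^2<0$, the inverted oscillator has spectrum $\R$ in every sector.
\end{proof}

This decides whether $\sigma(H)=\R$ for all exponents $s<q\le2$, the range considered in \cite{M}. It also shows that Theorems \ref{thm2} and \ref{thm3} are sharp. In case b) the discs used for a) satisfy all hypotheses, except that the quotients in \eqref{h2a} and \eqref{h3} tend to fixed multiples of $|v_0|$ instead of $0$. The exceptional values of $v_0$ accumulate at $0$, so these limits cannot be replaced by a positive upper bound, however small. We do not claim that the condition $q<s+2$ is necessary when $s>0$.

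\section{Proof of Theorem \ref{thm1}}\label{pf1}

The field has one sign near infinity. We assume $B>0$ there; otherwise exchange $d$ and $d^*$. Fix $\theta>1$ with $\theta\limsup W/(2B)<1$. Let $R$ be large, let $m_R=\inf_{|x|>R}|V|$, and let $u\in C_0^\infty(\{|x|>R\},\C)$. By \eqref{susy},
\[
\sps{u}{(dd^*+V)u}\ge\sps{u}{(2B-W)u}\ge(\theta-1)m_R\|u\|^2 .
\]
For the other component put $v=du$ and $\psi=W^{-1/2}v$. Since $\|d^*\psi\|\ge\|(2B)^{1/2}\psi\|$, condition \eqref{h1} gives, for large $R$,
\[
a:=\big\||V|^{-1/2}d^*v\big\|\ge\|W^{-1/2}d^*v\|\ge\|d^*\psi\|-\tfrac12\big\|W^{-1}|\nabla W|\psi\big\|\ge\theta^{1/2}\|v\| .
\]
Let $g=(d^*d+V)u=d^*v-|V|u$. Then
\[
\sps{|V|^{-1}d^*v}{g}=a^2-\|v\|^2\ge(1-\theta^{-1})a^2 ,
\]
so $a\le C\||V|^{-1/2}g\|$. Hence $\||V|^{1/2}u\|\le a+\||V|^{-1/2}g\|\le C\||V|^{-1/2}g\|$. Altogether, with $c>0$ independent of $R$,
\begin{equation}\label{coerc}
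\|Hu\|\ge c\,m_R\|u\|,\qquad u\in C_0^\infty(\{|x|>R\},\C^2).
\end{equation}

Suppose that $E\in\ess(H)$, and take normalized $u_k\in\core$ with $u_k\rightharpoonup0$ and $(H-E)u_k\to0$. The sequence is bounded in $W^{2,2}_{\rm loc}$, so it tends to $0$ in $W^{1,2}_{\rm loc}$. Let $\chi$ be smooth, equal to $0$ on $D(0,2R)$ and to $1$ near infinity. Then $\|\chi u_k\|\to1$ and $(H-E)\chi u_k\to0$. This contradicts \eqref{coerc} once $c\,m_R>|E|$. \qed

\section{An index attached to a spectral gap}\label{index}

For Theorems \ref{thm2} and \ref{thm3} it suffices to show $\sigma(H)=\R$. Their hypotheses persist, for large $t$, when a constant is added to $V$. So from now on we assume, aiming at a contradiction, that
\begin{equation}\label{gap}
\sigma(H)\cap(-\kappa,\kappa)=\emptyset\quad\text{for some }\kappa\in(0,1].
\end{equation}
We set $P=\one_{(-\infty,0)}(H)$, $P^\perp=1-P$ and $K_T=P^\perp TP$. The following fact is proved in Appendix \ref{appA}.

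\begin{lemma}\label{HS}
For every bounded open set $D$ the operator $\one_DP$ is Hilbert--Schmidt.
\end{lemma}

Fix an orthonormal basis $(u_i)\subset\dom H$ of $\Ran P$. By the lemma, the density $\rho=\sum_i|u_i|^2$ is locally integrable, and $\Tr(PgP)=\int g\rho$ for bounded $g$ of compact support.

Choose a smooth nondecreasing function $\vartheta$ with $\vartheta(r)=r$ for $r\le\frac12$ and $\vartheta(r)=\pi$ for $r\ge\frac34$. Given a disc $D(y,L)$, write $x=y+Lr(\cos\varphi,\sin\varphi)$ and define
\[
\mathbf f=(f_1,f_2,f_3)=\big(\sin\vartheta(r)\cos\varphi,\ \sin\vartheta(r)\sin\varphi,\ \cos\vartheta(r)\big).
\]
This is a smooth map into the unit sphere, equal to $(0,0,-1)$ outside the disc. Its Jacobian $J=\mathbf f\cdot(\partial_1\mathbf f\times\partial_2\mathbf f)=L^{-2}\vartheta'\sin\vartheta/r$ satisfies
\begin{equation}\label{jac}
J\ge0,\qquad J\ge\tfrac12L^{-2}\ \text{ on }D(y,L/2).
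\end{equation}
Let $\tau_1,\tau_2,\tau_3$ be Pauli matrices acting on an auxiliary copy of $\C^2$. Put $X_j=Pf_jP$ and $K_j=K_{f_j}$, and consider on $\Ran P\otimes\C^2$ the operators
\[
\sX=\sum_jX_j\otimes\tau_j,\qquad \sK=\sum_jK_j\otimes\tau_j,\qquad \sX_\infty=-P\otimes\tau_3 .
\]
Since $(\sum_jf_j\tau_j)^2=1$, we have $\sX^2=1-\sK^*\sK$. We call the disc \emph{admissible} if $\|\sK\|\le\frac12$. In that case $\sX$ is invertible, and the \emph{index} of the disc is
\[
\nu=\tfrac12\Tr(\sgn\sX-\sX_\infty).
\]

\begin{lemma}\label{bott}
The index is a well-defined integer, and it is constant along every path of admissible discs. Moreover, with $\epsilon_{jkl}$ the Levi-Civita symbol,
\begin{equation}\label{third}
\Big|\nu-\frac{\ri}{2}\sum_{j,k,l}\epsilon_{jkl}\Tr(X_jK_k^*K_l)\Big|\le\|\sK\|^2\|\sK\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{HS}, $\sX-\sX_\infty$ is trace class and $\sK$ is Hilbert--Schmidt, and both depend continuously on $(y,L)$ in the respective norms. The binomial series gives
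\[
\sgn\sX=\sX(1-\sK^*\sK)^{-1/2}=\sX+\tfrac12\sX\sK^*\sK+\mathsf R,\qquad\|\mathsf R\|_1\le\|\sK\|^2\|\sK\|_2^2 ,
\]
and shows that $\sgn\sX-\sX_\infty$ is trace class and continuous in trace norm. Now $\nu$ is the trace of the difference of the orthogonal projections $\frac12(1+\sgn\sX)$ and $\frac12(1+\sX_\infty)$. Such a trace is an integer whenever the difference is trace class \cite{ASS}. This proves the first two claims. Finally, $\Tr\tau_j=0$ and $\Tr(\tau_j\tau_k\tau_l)=2\ri\epsilon_{jkl}$, which gives \eqref{third}.
\end{proof}

A lower bound on $V$ already makes large discs admissible.

\begin{lemma}\label{rough}
Let $V\ge-v_*$ on $D(y,2L)$, where $v_*\ge0$. Then, with an absolute constant $C$,
\[
\|K_j\|\le\frac{C}{\kappa L}\,(1+v_*+L^{-2})^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose $0\le\chi\le1$ supported in $D(y,2L)$, equal to $1$ on $D(y,L)$, with $|\nabla\chi|\le2/L$. Let $M=v_*+4L^{-2}$. Let $w\in\dom H$ be a unit vector in $\Ran P$ or in $\Ran P^\perp$, and put $w_s=e^{-s|H|}w$. Then $\|w_s\|\le e^{-\kappa s}$ and $\re\sps{\chi^2w_s}{Hw_s}=\pm\frac12\frac{\rd}{\rd s}\|\chi w_s\|^2$. Integrating \eqref{ims} gives
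\[
\int_0^\infty\|\DA\chi w_s\|^2\,\rd s\le\frac12+\frac{M}{2\kappa}.
\]
Now take such vectors $u\in\Ran P$ and $v\in\Ran P^\perp$, and let $f$ be $f_j$ minus its value at infinity. We have $\frac{\rd}{\rd s}\sps{v_s}{fu_s}=-\sps{v_s}{[H,f]u_s}$ and $[H,f]=\DA[\DA,f]+[\DA,f]\DA$, where $[\DA,f]=-\ri\boldsymbol\sigma\cdot\nabla f$. Therefore
\[
|\sps{v}{fu}|\le\|\nabla f\|_\infty\int_0^\infty e^{-\kappa s}\big(\|\DA\chi v_s\|+\|\DA\chi u_s\|\big)\rd s\le\|\nabla f\|_\infty\frac{(\kappa+M)^{1/2}}{\kappa}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{pf2}

It remains to evaluate the index on the \emph{regular discs}. These are the discs $D(t_k)$ in Theorem \ref{thm2} (the case $m=1$) and all discs $D(t)$ in Theorem \ref{thm3} (the case $m=2$). Limits refer to $k\to\infty$, respectively $t\to\infty$, and all statements are meant for large $k$ or $t$. Constants $c,C>0$ may depend on $\kappa$ but not on the disc.

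For a regular disc $D(y,L)$ we write $D_a=D(y,aL)$ and
\[
\lambda^2=-V(y),\qquad b=1+|B(y)|,\qquad n=\frac{\lambda^2}{b},\qquad\eta=\frac{n}{L^2}.
\]
By hypothesis $n\to\infty$ and $\eta\to0$, and for $m=1$ even $b\eta\to0$. It follows that
\begin{equation}\label{small}
\frac{\lambda}{bL}=\Big(\frac\eta b\Big)^{1/2}\longrightarrow0,\qquad\lambda L=n\,\frac{bL}{\lambda}\longrightarrow\infty .
\end{equation}
The hypotheses survive if $L(t)$ is multiplied by a small constant. We may therefore assume that \eqref{h2a}, if $m=1$, holds with the supremum taken over $D(\gamma(t),2L(t))$, and that on $D_8$
\begin{equation}\label{norm}
-2\lambda^2\le U\le-\tfrac12\lambda^2,\quad|B|\le2b,\quad|\nabla^jU|\le\frac{C\lambda^2}{L^j},\quad|\nabla^jB|\le\frac{Cb}{L^j}\quad(1\le j\le m).
\end{equation}

Let $\Pi^\alpha$ run through the products of $|\alpha|\le2$ factors $\Pi_1,\Pi_2$. We say that $T=\sum_\alpha t_\alpha\Pi^\alpha$ has \emph{size} $M$ if its coefficients vanish outside $D_1$ and satisfy $|t_\alpha|\le CM\lambda^{-|\alpha|}$. The next lemma uses only \eqref{gap}, \eqref{small}, \eqref{norm} and $n\to\infty$. It is proved in Appendix \ref{appA}.

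\begin{lemma}\label{local}
If $T$ has size $M$, then $TP$ extends from $\dom H$ to a Hilbert--Schmidt operator, and
\begin{gather}
\|TP\|\le CM,\qquad\|TP\|_2\le CM\lambda L,\label{la}\\
\|T\one_{[-b,0]}(H)\|_2+\|TPH^{-1}\|_2\le CMb^{1/2}L.\label{lb}
\end{gather}
Moreover,
\begin{equation}\label{lc}
\int_{D_{1/2}}\rho\ge c\lambda^2L^2 .
\end{equation}
\end{lemma}

The gap allows us to estimate $K_T$ in terms of $\dot T$.

\begin{lemma}\label{sylv}
Let $T=f+S_Y$, where $f$ and $Y$ are real, smooth and supported in $D_1$. Then
\begin{gather}
\|K_T\|\le(2\kappa)^{-1}\|\dot TP\|,\qquad\|K_T\|_2\le\|\dot TPH^{-1}\|_2,\label{sa}\\
\kappa\|K_T\|_2^2\le\big\|K_T|H|^{1/2}\big\|_2^2\le\sum_i\im\sps{Tu_i}{\dot Tu_i}.\label{sb}
\end{gather}
For $T=f$ the last sum equals $\int|\nabla f|^2\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $TP$ and $\dot TP$ are Hilbert--Schmidt. Consider the Hilbert space of Hilbert--Schmidt operators from $\Ran P$ to $\Ran P^\perp$. Left and right multiplication by $|H|$ are commuting self-adjoint operators on it, both bounded below by $\kappa$. Their sum $\Omega$ has as a core the span of the rank-one operators built from vectors in $\dom H$. Testing against these and using \eqref{form}, we find $K_T\in\dom\Omega$ and
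\[
\Omega K_T=-\ri P^\perp\dot TP .
\]
Thus $K_T=-\ri\int_0^\infty e^{-s|H|}P^\perp\dot TPe^{-s|H|}\,\rd s$, which gives the first bound in \eqref{sa}. The second holds because $\Omega$ dominates, and commutes with, right multiplication by $|H|$. For the same reason $\|K_T|H|^{1/2}\|_2^2$ is at most
\[
\sps{K_T}{\Omega K_T}_2=\im\sps{TP}{\dot TP}_2-\im\sps{PTP}{P\dot TP}_2 .
\]
The last term vanishes because $PTP$ and $P\dot TP$ are self-adjoint. This proves \eqref{sb}. Finally, $\im\sps{fu}{\dot fu}=\sps{u}{|\nabla f|^2u}$ by \eqref{comm0} and \eqref{comm}.
\end{proof}

We first show that a gap is incompatible with weak fields.

\begin{lemma}\label{weak}
On the regular discs, $\liminf|B(y)|>0$.
\end{lemma}

\begin{proof}
Suppose that $B(y)\to0$ along a sequence. Then $b\to1$ and $\lambda/L\to0$. For this proof, replace $L$ by the smaller radius $(\lambda L)^{1/2}$. Then $\lambda/L\to0$, \eqref{small} and \eqref{norm} remain true, and in addition $\sup_{D_8}|B|\to0$.

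Let $f(x)=\phi((x-y)/L)$, where $\phi\in C_0^\infty(D(0,1))$ is real and equals $x_1$ on $D(0,\frac12)$. Put $S=S_{\nabla f}$ and $Q=\int|\nabla f|^2\rho$. By \eqref{lc}, $Q\ge c\lambda^2$. By \eqref{comm}, $\dot S$ has size
\[
\frac{\lambda^2}{L^2}+\frac\lambda L\sup_{D_8}|B|=o\Big(\frac\lambda L\Big).
\]
So \eqref{sa} and \eqref{lb} give $\|K_S\|_2=o(\lambda)$. Since $\Tr[PSP,PfP]=0$, we obtain from \eqref{comm0} and \eqref{sb}
\[
Q=\ri\Tr\big(P[S,f]P\big)=\ri\Tr(K_S^*K_f-K_f^*K_S)\le o(\lambda)\,(Q/\kappa)^{1/2}.
\]
Hence $Q=o(\lambda^2)$, a contradiction.
\end{proof}

Thus $|B(y)|\ge cb$. Shrinking $L(t)$ once more by a constant factor, we may assume that $cb\le|B|\le2b$ on $D_8$. In particular $B$ has one sign there.

We now introduce the guiding centre. Let $\tilde B$ be the convolution of $B$ with a standard nonnegative mollifier of radius $1/\lambda$. On $D_2$ it has the sign of $B$, it satisfies $cb\le|\tilde B|\le2b$, and
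\[
|B-\tilde B|\le\frac{Cb}{\lambda L},\qquad|\nabla(B-\tilde B)|\le\frac{Cb}{L}(\lambda L)^{1-m}.
\]
Let $f$ be one of the functions $f_1,f_2,f_3+1$, and set
\[
Y=\frac{(\nabla f)^\perp}{\tilde B},\qquad F=f+S_Y,\qquad Z=\nabla f+BY^\perp=\Big(1-\frac{B}{\tilde B}\Big)\nabla f .
\]
Each of the first $m$ derivatives of $\tilde B$ costs a factor $1/L$, and each further one costs at most a factor $\lambda$. Since $\lambda L\ge1$, this gives
\begin{gather}
|\nabla^jY|\le\frac{C}{bL^{1+j}}\quad(j\le m),\qquad|\nabla^jY|\le\frac{C\lambda^{j-m}}{bL^{1+m}}\quad(m\le j\le3),\label{Y}\\
|Z|\le\frac{C}{\lambda L^2},\qquad|\nabla Z|\le\frac{C}{L^2}(\lambda L)^{1-m}.\label{Z}
\end{gather}
In particular $S_Y$ has size $\lambda/(bL)=(\eta/b)^{1/2}$. The operator $F$ represents $f$ evaluated at the guiding centre, to first order. It commutes with $P$ much better than $f$ does.

\begin{lemma}\label{guide}
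We have $\|K_f\|\le C\eta^{1/2}$, $\|K_f\|_2^2\le Cn$ and $\|K_F\|_2^2=o(n)$.
\end{lemma}

\begin{proof}
By \eqref{comm},
\[
\dot F=\sum_{j,k}\Pi_j(\partial_jY_k+\partial_kY_j)\Pi_k-\tfrac12\Delta\dv Y+2S_Z-Y\cdot\nabla U .
\]
By \eqref{norm}, \eqref{Y}, \eqref{Z} and $b\le\lambda^2$, this operator has size $\lambda^2/(bL^2)=\eta$. Hence \eqref{sa} and \eqref{la} give $\|K_f\|\le\|K_F\|+\|S_YP\|\le C\eta^{1/2}$.

Next we estimate $\|K_F\|_2$. If $m=1$, then \eqref{sa} and \eqref{lb} yield
\[
\|K_F\|_2^2\le C\eta^2bL^2=Cn\,b\eta=o(n).
\]
If $m=2$, we use \eqref{sb} instead. Let $\delta$ be the derivation $\ri[F,\,\cdot\,]$. By \eqref{comm0}, $\delta g=Y\cdot\nabla g$ for functions $g$, and
\begin{align*}
G_k&:=\delta\Pi_k=-Z_k-S_{\partial_kY},\\
G_k'&:=\delta G_k=-Y\cdot\nabla Z_k-S_{(Y\cdot\nabla)\partial_kY}-\tfrac12\sum_j\big((\partial_kY_j)G_j+G_j(\partial_kY_j)\big).
\end{align*}
For smooth data $\im\sps{Fu}{\dot Fu}=\frac12\sps{u}{(\delta^2H)u}$, that is,
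\[
\im\sps{Fu}{\dot Fu}=\sum_k\|G_ku\|^2+\sum_k\re\sps{\Pi_ku}{G_k'u}+\tfrac12\sps{u}{((Y\cdot\nabla)^2U)u}.
\]
With $f$ and $Y$ held fixed, both sides are continuous in $u\in W^{2,2}$, $\bA\in C^1$ and $B,V\in C^2$. So the identity holds in our setting by mollification. From \eqref{norm}, \eqref{Y} and \eqref{Z} we read off that
\[
G_k\text{ has size }\frac{\lambda}{bL^2},\qquad G_k'\text{ has size }\frac{\lambda}{b^2L^4},\qquad(Y\cdot\nabla)^2U\text{ has size }\frac{\lambda^2}{b^2L^4}.
\]
Also, $\one_{D_1}\Pi_k$ has size $\lambda$. Summing over $u=u_i$ and using \eqref{la}, we get
\[
\kappa\|K_F\|_2^2\le C\frac{\lambda^2}{b^2L^4}\,\lambda^2L^2=Cn\eta=o(n).
\]

It remains to bound $\|K_f\|_2$. At energies in $[-b,0]$ we write $f=F-S_Y$ and use \eqref{lb}:
\[
\|K_f\one_{[-b,0]}(H)\|_2\le\|K_F\|_2+C(\eta/b)^{1/2}b^{1/2}L\le Cn^{1/2}.
\]
At lower energies \eqref{sb} and \eqref{la} give
\[
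\|K_f\one_{(-\infty,-b)}(H)\|_2^2\le\frac1b\int|\nabla f|^2\rho\le\frac{C\lambda^2}{b}=Cn .\qedhere
\]
\end{proof}

\begin{proposition}\label{main}
The regular discs are eventually admissible, and their index satisfies
\begin{equation}\label{streda}
\nu=-\frac12\int\frac{J\rho}{\tilde B}\,\rd x+o(n).
\end{equation}
In particular $|\nu|\ge cn$.
\end{proposition}

\begin{proof}
By Lemma \ref{guide}, $\|\sK\|\to0$ and $\|\sK\|_2^2\le Cn$. So the discs are admissible, and \eqref{third} gives, after antisymmetrization,
\[
\nu=\frac\ri4\sum\epsilon_{jkl}\Tr\big(X_j(K_k^*K_l-K_l^*K_k)\big)+o(n).
\]
Let $Y_l=(\nabla f_l)^\perp/\tilde B$, $M_l=P^\perp S_{Y_l}P$ and $\Sigma_l=PS_{Y_l}P$. By Lemma \ref{guide}, $\|K_l+M_l\|_2=o(n^{1/2})$ and $\|K_k\|_2\le Cn^{1/2}$. We may therefore replace $K_l$ by $-M_l$ at the cost of $o(n)$. Inserting $P^\perp=1-P$ and using \eqref{comm0}, we find
\[
K_k^*M_l-M_l^*K_k=\ri Pg_{kl}P-[X_k,\Sigma_l],\qquad g_{kl}=Y_l\cdot\nabla f_k .
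\]
Consequently
\[
\nu=\frac14\sum\epsilon_{jkl}\Tr(X_jPg_{kl}P)+\frac\ri4\sum\epsilon_{jkl}\Tr\big(X_j[X_k,\Sigma_l]\big)+o(n).
\]

The operator $\Sigma_l=(\one_{D_1}P)^*S_{Y_l}P$ is trace class, and $\|\Sigma_l\|\le C\eta^{1/2}$ by \eqref{la}. Since $[X_j,X_k]=K_k^*K_j-K_j^*K_k$, we get
\[
\big|\Tr(X_j[X_k,\Sigma_l])\big|=\big|\Tr([X_j,X_k]\Sigma_l)\big|\le Cn\eta^{1/2}=o(n).
\]
The function $g_{kl}$ has size $1/(bL^2)$, so \eqref{la} gives
\[
\Big|\Tr(X_jPg_{kl}P)-\int f_jg_{kl}\,\rho\Big|=|\Tr(K_j^*g_{kl}P)|\le Cn^{1/2}\frac{\lambda}{bL}=o(n).
\]
As $\sum\epsilon_{jkl}f_jg_{kl}=-2J/\tilde B$, this proves \eqref{streda}. The integrand in \eqref{streda} has one sign. By \eqref{jac} and \eqref{lc}, the modulus of the integral is at least $c\lambda^2L^2/(bL^2)=cn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume \eqref{gap}. By \eqref{h2a} and Lemma \ref{rough}, the discs $D(t)$, with radii reduced as above, are admissible for all large $t$. By Lemma \ref{bott} their index is eventually constant. But Proposition \ref{main} and \eqref{h2b} show that it is unbounded along $t_k$. This is a contradiction.
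\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume \eqref{gap}. Now every disc of the path is regular. By Proposition \ref{main}, the discs are admissible for all large $t$, and the modulus of their index is at least $cn(t)\to\infty$. This contradicts Lemma \ref{bott}.
\end{proof}

\appendix

\section{Local spectral estimates}\label{appA}

We begin with two standard facts. Suppose that on $D(x,2r)$ we have $r^2|U|\le C_0$, and that $\bA$ is gauge equivalent there to some $\tilde\bA$ with $r|\tilde\bA|+r^2|\nabla\tilde\bA|\le C_0$. Rescaling the interior $W^{2,2}$ estimate \cite{GT} and Sobolev's inequality gives
\begin{equation}\label{ell}
r^2|u(x)|^2+\sum_{|\alpha|\le2}r^{2|\alpha|}\|\Pi^\alpha u\|^2_{D(x,r)}\le C\big(\|u\|_{D(x,2r)}^2+r^4\|Hu\|_{D(x,2r)}^2\big),
\end{equation}
where $C$ depends only on $C_0$.

Secondly, suppose that for some $\mu>0$
\begin{equation}\label{point}
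|u(x)|^2\le C\big(\mu\|u\|^2+\mu^{-1}\|Hu\|^2\big),\qquad u\in\dom H,\ x\in D .
\end{equation}
Then evaluation at $x$ has squared norm at most $2C\mu$ on $\Ran\one_{[-\mu,\mu]}(H)$. By Bessel's inequality, applied to both spin components,
\begin{equation}\label{count}
\|\one_D\one_{[-\mu,\mu]}(H)\|_2^2\le4C\mu|D| .
\end{equation}

The next lemma shows that very negative energies contribute little.

\begin{lemma}\label{deep}
Let $D_a=D(y,aL)$ and $\Lambda>0$. Suppose that $V\ge-\Lambda/2$ on $D_4$, and that \eqref{point} holds on $D_4$ for all $\mu\ge\Lambda$ with one constant. Then
\[
\|\one_{D_3}H\one_{(-\infty,-\Lambda)}(H)\|_2^2\le C\Lambda^2(\Lambda L^2)^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\mu\ge\Lambda$ and $E=\one_{[-2\mu,-\mu)}(H)$, and let $\chi$ be supported in $D_4$. Summing \eqref{ims} over an orthonormal basis of $\Ran E$ gives
\[
-\mu\|\chi E\|_2^2\ge-\big\|\chi E|H|^{1/2}\big\|_2^2\ge-\tfrac\Lambda2\|\chi E\|_2^2-\big\||\nabla\chi|E\big\|_2^2 .
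\]
Hence $\mu\|\chi E\|_2^2\le2\||\nabla\chi|E\|_2^2$. We apply this to four nested cutoffs between $D_3$ and $D_4$ and then use \eqref{count}. The result is $\|\one_{D_3}E\|_2^2\le C(\mu L^2)^{-3}$. Multiply by $4\mu^2$ and sum over $\mu=2^j\Lambda$, $j\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{HS}]
On a fixed disc, \eqref{ell} applies with $\tilde\bA=\bA$ for all small $r$. Taking $r=\mu^{-1/2}$ gives \eqref{point} for all large $\mu$. The claim now follows from \eqref{count} and Lemma \ref{deep} with $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
For $x\in D_7$ and $r\le C/\lambda$, the Poincar\'e gauge
\[
\tilde\bA(z)=(z-x)^\perp\int_0^1B(x+s(z-x))\,s\,\rd s
\]
satisfies $|\tilde\bA|\le Cbr$ and $|\nabla\tilde\bA|\le Cb$ on $D(x,2r)$. So \eqref{ell} holds there with a uniform constant. Integrating it over $x$ with $r=1/\lambda$ gives
\begin{equation}\label{ell2}
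\sum_{|\alpha|\le2}\lambda^{-|\alpha|}\|\Pi^\alpha u\|_{D_a}\le C\big(\|u\|_{D_{a+1}}+\lambda^{-2}\|Hu\|_{D_{a+1}}\big),\qquad1\le a\le6 .
\end{equation}

\emph{Step 1: \eqref{point} holds on $D_4$ for all $\mu\ge b$.} For $\mu\ge\lambda^2$ this is \eqref{ell} with $r=\mu^{-1/2}$. So let $b\le\mu\le\lambda^2$ and $\|u\|+\mu^{-1}\|Hu\|\le1$. We must show $|u(x)|^2\le C\mu$.

By \eqref{ell2}, $\|\Pi u\|_{D_6}\le C\lambda$. We multiply $u$ by a cutoff that equals $1$ on $D_5$ and is supported in $D_6$. Since $\lambda/L\le b\le\mu$, the new function, again called $u$, satisfies
\[
\|u\|\le1,\qquad\|\Pi u\|\le C\lambda,\qquad\|Hu\|\le C\mu .
\]
Let $\Phi(z)=(\ell^2+|z-x|^2)^{1/2}$ with $\ell=a/\lambda$, where $a\ge1$ is chosen below. With an absolute constant $C_1$,
\begin{gather*}
|\nabla\Phi|\le1,\qquad|\Delta\Phi|\le2/\ell,\qquad\nabla^2\Phi\ge\ell^2\Phi^{-3},\\
|\Delta^2\Phi|\le C_1\Phi^{-3},\qquad|\Delta(\Phi^{-3})|\le C_1\ell^{-2}\Phi^{-3}.
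\end{gather*}
Put $I_0=\int\Phi^{-3}|u|^2$ and $I_1=\int\Phi^{-3}|\Pi u|^2$. We apply \eqref{comm} with $Y=\nabla\Phi$, cut off outside the support of $u$. By \eqref{form}, $|\sps{u}{\dot S_Yu}|\le C\mu\lambda$. The terms containing $B$ and $\nabla U$ are bounded by $C(b\lambda+\lambda^2/L)\le C\mu\lambda$. Hence
\[
2\ell^2I_1\le\tfrac12C_1I_0+C\mu\lambda .
\]
On the other hand, integration by parts and \eqref{norm} give
\begin{align*}
I_1&=\re\sps{\Phi^{-3}u}{Hu}+\tfrac12\int\Delta(\Phi^{-3})|u|^2-\sps{u}{\Phi^{-3}Uu}\\
&\ge\Big(\frac{\lambda^2}{4}-\frac{C_1}{2\ell^2}\Big)I_0-\frac{\|Hu\|^2}{\lambda^2\ell^3}.
\end{align*}
With $a^2=3C_1+2$ the two inequalities yield $I_0\le C\mu\lambda+C\mu^2/\lambda\le C\mu\lambda$. Thus $\|u\|^2_{D(x,2/\lambda)}\le C\mu/\lambda^2$. Now \eqref{ell} with $r=1/\lambda$ gives $|u(x)|^2\le C(\mu+\mu^2/\lambda^2)\le C\mu$.

\emph{Step 2: proof of \eqref{la} and \eqref{lb}.} By \eqref{ell2},
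\[
\|Tu\|\le CM\big(\|u\|_{D_2}+\lambda^{-2}\|Hu\|_{D_2}\big).
\]
Let $\Lambda=4\lambda^2$. Lemma \ref{deep} and $\lambda L\ge1$ then give $\|T\one_{(-\infty,-\Lambda)}(H)\|_2\le CM$. Clearly $\|T\one_{[-\Lambda,0]}(H)\|\le CM$. For $b\le\mu\le\Lambda$, Step 1 and \eqref{count} give
\[
\|T\one_{[-\mu,0]}(H)\|_2^2\le CM^2\mu L^2 .
\]
This proves \eqref{la}, and it follows that the last bound holds for all $\mu\ge b$. A dyadic decomposition finally gives
\[
\|TPH^{-1}\|_2^2\le CM^2L^2\Big(\frac{b}{\kappa^2}+\sum_{j\ge0}\frac{2^{j+1}b}{(2^jb)^2}\Big)\le CM^2bL^2 .
\]

\emph{Step 3: proof of \eqref{lc}.} Fix a normalized $\phi\in C_0^\infty(D(0,1),\C^2)$, and let $r=a/\lambda$ with a constant $a$ such that $a^2\ge8\|\Delta\phi\|$. The disc $D_{1/2}$ contains at least $c\lambda^2L^2$ disjoint discs $D(x_j,r)$. Let $\phi_j$ be the function $r^{-1}\phi((\,\cdot-x_j)/r)$, transformed from the Poincar\'e gauge at $x_j$ to the gauge $\bA$. The $\phi_j$ are orthonormal. Since $b=o(\lambda^2)$,
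\[
\|\Pi^2\phi_j\|\le r^{-2}\|\Delta\phi\|+C(b+b^2r^2)\le\tfrac14\lambda^2 .
\]
By \eqref{norm} and $HP^\perp\ge0$,
\[
\tfrac14\lambda^2\le-\sps{\phi_j}{H\phi_j}\le-\sps{P\phi_j}{H\phi_j}\le3\lambda^2\|P\phi_j\| .
\]
Therefore $\int_{D_{1/2}}\rho=\|P\one_{D_{1/2}}\|_2^2\ge\sum_j\|P\phi_j\|^2\ge c\lambda^2L^2$.
\end{proof}

\section{Proof of Corollary \ref{cor1}}

a) Since $V$ is continuous, $|y_k|\to\infty$. Join $y_k$ to $y_{k+1}$ by a curve in $\{|x|\ge\min(|y_k|,|y_{k+1}|)\}$, and put $L=c|\gamma|$. The resulting path of discs satisfies the hypotheses of Theorem \ref{thm2}.

b) Denote the supremum in the hypothesis by $\omega(r)$, and let $\omega^*(r)=\sup_{r'\ge r}\omega(r')/r'$, so that $\omega^*(r)\to0$. Note that $V=o(|x|^2)$. Let $y_k$ be a maximum point of $-V(x)-|x|^2/k$. The maximal values tend to infinity. With $\lambda_k^2=-V(y_k)$ we thus have $\lambda_k\to\infty$ and, for large $k$, $|y_k|^2\le k\lambda_k^2$. It follows that
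\begin{equation}\label{pick}
|\nabla V(y_k)|=\frac{2|y_k|}{k}\le\frac{2\lambda_k}{\sqrt k},\qquad V_-(x)\le2\lambda_k^2+\frac2k|x-y_k|^2 .
\end{equation}
Put $a_k=(k^{-1}+\omega^*(\lambda_k))^{-1/2}\to\infty$ and $L_k=a_k\lambda_k$. On $D(y_k,L_k)$,
\[
|\nabla V|\le\frac{2\lambda_k}{\sqrt k}+L_k\,\omega^*(\lambda_k)\le\frac{3\lambda_k}{a_k}=\frac{3\lambda_k^2}{L_k},
\]
so $(B,V)$ is regular of order $1$ on these discs.

To connect $D(y_k,L_k)$ with $D(y_{k+1},L_{k+1})$, first enlarge the radius to $R_k=\max(L_k,L_{k+1},|y_k|,|y_{k+1}|)$. Then move the centre along the segment to $y_{k+1}$, and finally reduce the radius to $L_{k+1}$. Condition \eqref{h2a} holds in the first and third stages by \eqref{pick}. It holds in the second because the discs stay inside $D(0,2R_k)$ and $V=o(|x|^2)$. Theorem \ref{thm2} applies. \qed

\begin{thebibliography}{99}

\bibitem{ASS} J.~Avron, R.~Seiler and B.~Simon, \emph{The index of a pair of projections}, J. Funct. Anal. 120 (1994), 220--237.

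\bibitem{CMM} H.~D.~Cornean, D.~Monaco and M.~Moscolari, \emph{Beyond Diophantine Wannier diagrams: gap labelling for Bloch--Landau Hamiltonians}, arXiv:1810.05623.

\bibitem{DZ} A.~Drouot and X.~Zhu, \emph{Topological edge spectrum along curved interfaces}, arXiv:2311.00918.

\bibitem{Fo} V.~Fock, \emph{Bemerkung zur Quantelung des harmonischen Oszillators im Magnetfeld}, Z. Phys. 47 (1928), 446--448.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HL} M.~B.~Hastings and T.~A.~Loring, \emph{Almost commuting matrices, localized Wannier functions, and the quantum Hall effect}, J. Math. Phys. 51 (2010), 015214; arXiv:0910.5490.

\bibitem{IT} A.~Iwatsuka and H.~Tamura, \emph{Resolvent compactness and eigenvalue asymptotics for magnetic Schr\"odinger operators with exploding potentials} (in Japanese), RIMS K\^oky\^uroku 873 (1994), 97--101.

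\bibitem{LT} M.~Ludewig and G.~C.~Thiang, \emph{Gaplessness of Landau Hamiltonians on hyperbolic half-planes via coarse geometry}, arXiv:2009.07688.

\bibitem{M} J.~Mehringer, \emph{On the essential spectrum of two-dimensional Pauli operators with repulsive potentials}, Ann. Henri Poincar\'e 17 (2016), 733--755. Statement numbers refer to arXiv:1405.6764.

\bibitem{MS} J.~Mehringer and E.~Stockmeyer, \emph{Confinement-deconfinement transitions for two-dimensional Dirac particles}, arXiv:1210.5158.

\bibitem{MiS} K.~Miller and B.~Simon, \emph{Quantum magnetic Hamiltonians with remarkable spectral properties}, Phys. Rev. Lett. 44 (1980), 1706--1707.

\bibitem{No} T.~G.~Northrop, \emph{The Adiabatic Motion of Charged Particles}, Interscience, 1963.

\bibitem{OF} Y.~Onishi and L.~Fu, \emph{Fundamental bound on topological gap}, arXiv:2306.00078.

\bibitem{PV} B.~Perthame and L.~Vega, \emph{Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal. 164 (1999), 340--355.

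\bibitem{SWM} I.~Souza, T.~Wilkens and R.~M.~Martin, \emph{Polarization and localization in insulators: generating function approach}, Phys. Rev. B 62 (2000), 1666--1683.

\bibitem{St} P.~St\v{r}eda, \emph{Theory of quantised Hall conductivity in two dimensions}, J. Phys. C 15 (1982), L717--L721.

\end{thebibliography}

\end{document}
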